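\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}
\def\Prob{\mathrm{Prob}}
\newcommand{\head}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\gap}{\par\vspace{.1in}}
\newcommand{\done}{\hfill$\Box$\par\vspace{.1in}}
\title{Fabry's theorem for power series with complex coefficients of regular growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For complex power series whose non-zero coefficients satisfy
$\log|a_m|=o(\omega(m))$, where $\omega$ is any concave function tending to
infinity, we find the exact condition on the asymptotic arguments of the
coefficients that forces a singularity on a given arc. The case of real
coefficients and $\omega(m)=m$ is a theorem of Eremenko.
\end{abstract}

For a power series
\begin{equation}\label{ps}
f(z)=\sum_{m=0}^\infty a_mz^m
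\end{equation}
we put $P=\{m:a_m\neq0\}$. Everywhere $0\leq\Delta<1$, and
$$I_\Delta=\{e^{i\theta}:|\theta|\leq\pi\Delta\}.$$
We say that $f$ {\em continues through} $I_\Delta$ if it extends analytically
from the unit disc to a neighborhood of this arc. Otherwise $f$
{\em has a singularity} on $I_\Delta$. A real sequence {\em changes sign} at
$m$ if its $m$-th term and the last non-zero term before it have a negative
product. P\'olya's {\em minimum density} \cite{P} of a set $\Lambda$ of
positive integers is
$$\lim_{r\to0+}\liminf_{x\to\infty}\frac{\#\Lambda\cap[x,(1+r)x]}{rx}.$$

\head{Theorem A.} (Eremenko \cite{E1}) {\em The minimum density of $\Lambda$
is at most $\Delta$ if and only if there is a singularity on $I_\Delta$ for
every real series $(\ref{ps})$ whose coefficients change sign only at points
of $\Lambda$, and for which $P$ is infinite and}
\begin{equation}\label{old}
|a_m|^{1/m}\to1,\quad m\to\infty,\ m\in P.
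\end{equation}

When (\ref{old}) is weakened to $\limsup|a_m|^{1/m}=1$, the correct density
is the maximum density, defined with $\limsup$ in place of $\liminf$. This is
due to Fabry, P\'olya and Fuchs, see \cite{Bieber,Koosis}. Fabry's general
theorem and its refinements \cite{AM,ALM,E2} give sufficient conditions for
complex series, in terms of gaps or of sign changes of the projections
$\Rea(e^{-i\beta}a_m)$, counted on intervals of the form $[x,(1+r)x]$.
Other sufficient conditions, related to Fabry's quotient theorem, restrict
the increments of $\arg a_m$, see \cite{Bieber,Buh}.

We extend both implications of Theorem A to complex coefficients and to all
scales of growth. The first step is to decide what the number of sign changes
of a complex sequence should be. Let
$$S_\alpha=\{te^{i\theta}:t\geq0,\ |\theta|\leq\alpha\},\quad0\leq\alpha\leq\pi.$$
For a complex sequence $s=\{s_m\}$ and a closed interval $J$, of length $|J|$,
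let $N_\alpha(J,s)$ be {\em the least degree of a complex polynomial
$Q\not\equiv0$ such that}
$$s_mQ(m)\in S_\alpha\quad\mbox{\em for all integers }m\in J.$$
This number is at most the number of non-zero terms $s_m$, $m\in J$. It does
not increase when $\alpha$ increases, or when the $s_m$ are multiplied by
non-negative numbers.

If $s$ is real and $\alpha<\pi/2$, then $N_\alpha(J,s)$ is the number $\nu$ of
sign changes of the finite sequence $\{s_m:m\in J\}$. Indeed, a real polynomial
with one zero for each sign change gives $N_\alpha\leq\nu$. Conversely, let
$s_{m_0},\ldots,s_{m_\nu}$ alternate in sign, and let $Q$ satisfy the sector
condition, with $\deg Q<\nu$. The divided difference
$\sum_jQ(m_j)/\prod_{l\neq j}(m_j-m_l)$ vanishes. Up to a common sign it is a
combination of the numbers $s_{m_j}Q(m_j)\in S_\alpha$ with positive
coefficients. So all $Q(m_j)$ vanish, and $Q\equiv0$.
\gap

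A {\em sequence of directions} is a sequence $s$ with $|s_m|\in\{0,1\}$ and
infinitely many non-zero terms. The series (\ref{ps}) {\em follows} $s$ if
$$a_m=w_ms_m,\quad\mbox{where}\quad w_m\in S_{\beta_m},\quad\beta_m\to0.$$
A {\em scale} is a concave function $\omega:[0,\infty)\to[1,\infty)$.
Every scale is non-decreasing and satisfies $\omega(2x)\leq2\omega(x)$ and
$\omega(x)=O(x)$. We define
\begin{equation}\label{dens}
d_\omega(r,s)=\lim_{\alpha\to\pi/2-}\ \liminf_{x\to\infty}
\frac{N_\alpha([x,x+r\omega(x)],s)}{r\omega(x)}.
\end{equation}
For an unbounded scale, we call $f$ {\em $\omega$-regular} if $P$ is infinite
and for every $r>0$
\begin{equation}\label{reg}
\log\max\{|a_j|:|j-m|\leq r\omega(m)\}=o(\omega(m)),\quad m\to\infty,\ m\in P.
\end{equation}
This holds if $\log|a_m|=o(\omega(m))$ on $P$, but it also permits arbitrarily
small non-zero coefficients.

\head{Theorem 1.} {\em For an unbounded scale $\omega$ and a sequence of
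directions $s$, the following are equivalent:

\noindent
a) Every $\omega$-regular series that follows $s$ has a singularity on
$I_\Delta$.

\noindent
a$'$) Every series $\sum w_ms_mz^m$ with $\Rea w_m\geq1$, $\arg w_m\to0$ and
$\log|w_m|=o(\omega(m))$ has a singularity on $I_\Delta$.

\noindent
b) $\liminf_{r\to0+}d_\omega(r,s)\leq\Delta$.}
\gap

Arcs with other centers are treated by replacing $s_m$ with $s_me^{im\theta}$.
When $o(\omega)$ is replaced by $O(\omega)$, the answer is given by the other
end of the range of $r$.

\head{Theorem 2.} {\em Let $\omega(x)=o(x)$ be a scale and $s$ a sequence of
directions. If $\omega$ is bounded, assume that $s$ is real. The following are
equivalent:

\noindent
a) Every series that follows $s$, with $P$ infinite and
$\log|a_m|=O(\omega(m))$ on $P$, has a singularity on $I_\Delta$.

\noindent
b) $\liminf_{r\to\infty}d_\omega(r,s)\leq\Delta$.}
\gap

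For a set $\Lambda$, define $d_\omega(r,\Lambda)$ by (\ref{dens}) with
$\#\Lambda\cap J$ in place of $N_\alpha(J,s)$.

\head{Corollary 1.} {\em For an unbounded scale $\omega$ and a set $\Lambda$ of
positive integers, the following are equivalent:

\noindent
$A$. Every real $\omega$-regular series whose coefficients change sign only at
points of $\Lambda$ has a singularity on $I_\Delta$.

\noindent
$A'$. Every $\omega$-regular series with $P\subset\Lambda$ has a singularity on
each closed arc of length $2\pi\Delta$.

\noindent
$B$. $\liminf_{r\to0+}d_\omega(r,\Lambda)\leq\Delta$.

For every scale $\omega(x)=o(x)$, bounded or not, the same is true for the
series with $P$ infinite and $\log|a_m|=O(\omega(m))$ on $P$, if $r\to0+$ is
replaced by $r\to\infty$.}
\gap

Indeed, the series in $A$ and $A'$, and the rotations of the latter, satisfy
$N_\alpha(J,\{a_m\})\leq\#\Lambda\cap J$. So $B$ implies $A$ and $A'$. If $B$
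fails, take for $s$ the sequence of $\pm1$ that changes sign exactly on
$\Lambda$, or the sequence that alternates on $\Lambda$ and vanishes elsewhere.
In both cases $N_\alpha(J,s)\geq\#\Lambda\cap J-1$ for $\alpha<\pi/2$. The proofs
of Theorems 1 and 2 give a series $\sum w_ms_mz^m$ of the required growth, with
$\Rea w_m\geq1$, that continues through $I_\Delta$. As $I_\Delta$ is symmetric,
we may replace $w_m$ by $\Rea w_m$.
\gap

The case $\omega(x)=1+x$ contains Theorem A. To see what smaller scales give,
suppose that $f$ is real and $m^{-C}\leq|a_m|\leq m^C$ for large $m$. Then a
singularity on $I_\Delta$ is present as soon as the frequency of sign changes
is at most $\Delta$ on some intervals $[x_k,x_k+L_k]$ with $x_k\to\infty$,
$L_k\leq x_k$ and $L_k/\log x_k\to\infty$. The signs may alternate everywhere
else, so that the set of sign changes can have density $1$.

Our method also settles the problem with no regularity assumption and with
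exactly prescribed arguments. This is the complex form of the theorem of Fabry,
P\'olya and Fuchs.

\head{Theorem 3.} {\em For a sequence of directions $s$, the following are
equivalent:

\noindent
a) Every series $\sum w_ms_mz^m$ with $w_m\geq0$ and radius of convergence $1$
has a singularity on $I_\Delta$.

\noindent
b) For all $r\in(0,1]$ and $\delta>0$,}
$$\limsup_{x\to\infty}\frac{N_{\pi/2-e^{-\delta x}}([x,(1+r)x],s)}{rx}\leq\Delta.$$

For typical arguments, the projections of the coefficients on a line change
sign with frequency $1/2$, which locates a singularity on every half of the
circle. The true answer is a quarter.

\head{Corollary 2.} {\em Let $s_m$ be independent and uniformly distributed on
the unit circle. Almost surely, the following holds for the series
$\sum w_ms_mz^m$ with $w_m\geq0$, where the $w_m$ may depend on $s$.

\noindent
(i) Every such series of radius of convergence $1$ has a singularity on each
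closed arc of length $\pi/2$.

\noindent
(ii) For each shorter closed arc, some such series with $1\leq w_m\leq(m+2)^C$
continues through it. Here $C$ may depend on the arc and on $s$.

\noindent
(iii) Every such series with $w_m=m^{o(1)}$ has the unit circle as its natural
boundary.}
\gap

One combination is not covered: regular series with exactly prescribed
non-real arguments. For these, condition b) of Theorem 1 is sufficient, but an
example at the end of the paper shows that it is not necessary. We have no
criterion for that class.

Several ideas below are borrowed. Interpolating $(-1)^ma_m$ and counting zeros
goes back to Faber and P\'olya \cite{Bieber}, and is the basis of
\cite{AM,E1,E2}. The logarithmic integral was applied to Fabry's theorem in
\cite{E2}, following Beurling and Malliavin. Normalization by a concave majorant
is due to Agmon \cite{Ag1,Ag2}. For bounded $\omega$, statement $A'$ is close to
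his results and to those of Breuer and Simon \cite{BS}, and no novelty is
claimed for it. Duality is a standard tool for the related problem on real
measures with a spectral gap and prescribed signs, see Mitkovski and
Poltoratski \cite{MP}.
\gap

{\em Proof of Theorem 1.} Evidently a) $\longrightarrow$ a$'$). Both remaining
implications depend on replacing a function of exponential type by a polynomial
with almost the same argument at the integers. This is done in Lemmas 1--3.

Let $B_b$ be the class of entire functions with $|G(z)|\leq e^{\pi b|\Ima z|}$.
By the Phragm\'en--Lindel\"of theorem, it contains every function of exponential
type at most $\pi b$ that is bounded by $1$ on the real line. We call an interval
$J$ {\em $\gamma$-flat} for $G$ if
$$\int_J\log\frac1{|G(t)|}\,dt\leq\gamma|J|^2.$$

\head{Lemma 1.} {\em Let $G\in B_1$, $R>0$ and $0<\gamma\leq1$. Call a real point
$x$ good if $|G(x)|\geq e^{-R}$.

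\noindent
(i) If $R\leq\gamma|J|/300$ and each point of $J$ is within distance $R$ of a
good point, then $J$ is $\gamma$-flat.

\noindent
(ii) If $x$ is good and $K\geq80/\gamma$ is an integer, then one of the intervals
$[x,x+2^lR]$, $1\leq l\leq K$, is $\gamma$-flat.}
\gap

{\em Proof.} For a good point $x$ put
$$A=\int_{-\infty}^\infty\frac{\log(1/|G(x+t)|)}{R^2+t^2}\,dt.$$
If $|z|=R$, then $|t-z|^2\leq2(R^2+t^2)$. So the Poisson inequality in the two
half-planes gives $\log|G(x+z)|\leq|\Ima z|(\pi-A/(2\pi))$ for non-real $z$ on
this circle. Averaging, we get $-R\leq2R-RA/\pi^2$, so $A\leq3\pi^2<30$.

In (i), divide $J$ into at most $2|J|/R$ intervals of length at most $R$. Each
lies in the $2R$-neighborhood of a good point, so the integral of $\log(1/|G|)$
over it is at most $150R^2$. The total is at most $300R|J|$.

In (ii), for $t\geq0$ the sum of $(2^lR)^{-2}$ over those $l\geq1$ for which
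$2^lR\geq t$ is at most $\frac83(R^2+t^2)^{-1}$. Hence
$$\sum_{l=1}^K(2^lR)^{-2}\int_x^{x+2^lR}\log\frac1{|G(t)|}\,dt\leq80,$$
and one of the terms is at most $\gamma$.\done

For $0<\lambda\leq1$ and an integer $n\geq1$ we will use the function
$$k(z)=k_{\lambda,n}(z)=\left(\frac{\sin\lambda z}{\lambda z}\right)^2
\left(\frac{\sin(\lambda z/n)}{\lambda z/n}\right)^{2n}.$$
It has exponential type $4\lambda$, and $k(0)=1$. On the real line
$0\leq k\leq1$, and $k\geq1/3$ on $[-1,1]$. Its first factor is at most
$2\lambda^{-2}/(1+t^2)$, and its second factor is at most $e^{-2n}$ when
$|t|\geq en/\lambda$.

\head{Lemma 2.} {\em For $\eta\in(0,1)$ there are $\kappa\in(0,\eta/2)$, $C$ and
$L_0$ with the following property. If $G\in B_b$, $0\leq b\leq1$, and
$|J|=L\geq L_0$, then there are a polynomial $Q$ of degree at most $(b+\eta)L$ and
a positive smooth function $h$ on $J$ such that}
$$|G-hQ|\leq e^{-3\kappa L}\quad\mbox{\em and}\quad|h'/h|\leq C
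\quad\mbox{\em on }J.$$

{\em Proof.} All constants in this proof depend only on $\eta$. Take
$\lambda=\eta/5$, $n=[\lambda^2L/e]$ and $\phi(z)=\int_Jk(z-u)\,du$. On $J$ we
have $\phi\geq1/3$ and $|\phi'|\leq1$. Put $\tau=b+4\lambda/\pi<2$ and
$t_l=l/\tau$. The function $G\phi$ has type at most $\pi\tau$ and is square
integrable on the real line. By the sampling theorem \cite{L},
$$G(t)\phi(t)=\sum_{l=-\infty}^\infty G(t_l)\phi(t_l)
\frac{\sin\pi\tau(t-t_l)}{\pi\tau(t-t_l)}.$$
Let $J'$ be the closed $\lambda L$-neighborhood of $J$. By the estimates of $k$,
the terms with $t_l\notin J'$ contribute at most
$\sum_{t_l\notin J'}\phi(t_l)\leq C_1Le^{-2n}$. The sum of the other terms is
$H(t)Q(t)$, where
$$H(t)=\pm\frac{\sin\pi\tau t}{\prod_{t_l\in J'}(t-t_l)},\qquad
\deg Q\leq\tau(1+2\lambda)L\leq(b+\eta)L.$$
The function $H$ has no zeros on $J'$, and we choose the sign to make it positive
there. Then $h=H/\phi$ satisfies the first inequality with $\kappa=\lambda^2/6$,
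if $L$ is large.

For $t\in J$, let $p$ and $q$ be the distances from $t$ to the nearest points
$t_l\notin J'$ on the left and on the right. For large $L$ they belong to
$[\lambda L,2L]$. The partial fraction expansion of the cotangent gives
$$\left|\frac{H'(t)}{H(t)}\right|=
\left|\sum_{j=0}^\infty\left(\frac1{p+j/\tau}-\frac1{q+j/\tau}\right)\right|
\leq2L\sum_{j=0}^\infty(\lambda L+j/2)^{-2}\leq C_2.$$
So $|h'/h|\leq C_2+3$.\done

This approximation says nothing about the argument of $Q$ where $G$ is very
small, and $G$ can be very small at a positive proportion of the integers even on
a flat interval. The next lemma makes $Q$ vanish at all such integers, with
little increase of the degree.

\head{Lemma 3.} {\em For $\eta\in(0,1)$ there are $\gamma\in(0,\eta)$ and $L_0$
with the following property. Let $G\in B_b$, $0\leq b\leq1$, and let $J$ be a
$\gamma$-flat interval of length $L\geq L_0$. Then there is a polynomial
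$Q\not\equiv0$ of degree at most $(b+2\eta)L$ such that for each integer $m\in J$
either $Q(m)=0$, or}
\begin{equation}\label{key}
|G(m)|\geq e^{-\eta L}\quad\mbox{\em and}\quad
|\arg(Q(m)/G(m))|\leq e^{-\gamma L}.
\end{equation}

{\em Proof.} Let $Q_0,h,\kappa$ be given by Lemma 2. Put $\gamma=\kappa\eta/20$
and $\rho=e^{-2\gamma L}$. We assume that $L$ is large in terms of $\eta$. By
flatness, the set $E=\{t\in J:|G(t)|<e^{-\kappa L}\}$ has measure at most
$\eta L/20$. In particular $Q_0\not\equiv0$.

Let $Z$ be the set of integers $m\in J$ such that $|G(m)|<e^{-2\kappa L}$ and
$Q_0$ has no zeros within distance $\rho$ of $m$. We claim that
$\#Z\leq\eta L/2$. For all $m\in Z$, with at most $\eta L/20+1$ exceptions, there
is a point $t\in[m,m+1]\cap(J\setminus E)$. Then
$h(t)|Q_0(t)|\geq e^{-\kappa L}/2$, while $h(m)|Q_0(m)|\leq2e^{-2\kappa L}$. Using
the bound on $h'/h$, we obtain
$$\kappa L-C-\log4\leq\log\left|\frac{Q_0(t)}{Q_0(m)}\right|
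\leq\sum_\zeta\log\left(1+\frac1{|m-\zeta|}\right),$$
where $\zeta$ runs over the zeros of $Q_0$, counted with multiplicity. There are
at most $2L$ of them. For a fixed $\zeta$ at most one integer has $|m-\zeta|<1/2$,
so
$$\sum_{m\in Z}\log\left(1+\frac1{|m-\zeta|}\right)
\leq\log(1+1/\rho)+O(\log L)\leq3\gamma L.$$
Thus the number of non-exceptional $m\in Z$ is at most
$7\gamma L/\kappa=7\eta L/20$, and the claim follows.

Now move every zero of $Q_0$ that is within distance $\rho$ of an integer to that
integer, keeping the leading coefficient, and multiply the result by
$\prod_{m\in Z}(z-m)^2$. We get a polynomial $Q$ of degree at most $(b+2\eta)L$.
Let $m\in J$ be an integer with $Q(m)\neq0$. Then $m\notin Z$, and $Q_0$ has no
zeros within distance $\rho$ of $m$. So $|G(m)|\geq e^{-2\kappa L}\geq e^{-\eta L}$,
and $|h(m)Q_0(m)/G(m)-1|\leq e^{-\kappa L}$. Each zero was moved to an integer
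other than $m$, which changes the argument at $m$ by at most $2\rho$. Therefore
$$|\arg(Q(m)/G(m))|\leq2e^{-\kappa L}+4L\rho\leq e^{-\gamma L}.$$
This proves the lemma.\done

b) $\longrightarrow$ a). In Lemmas 4 and 5 we assume that $f$ continues through
$I_\Delta$, and that
\begin{equation}\label{psi}
|a_m|\leq e^{\psi(m)},\quad\mbox{where $\psi\geq0$ is concave on $[0,\infty)$ and }
\psi(x)=o(x).
\end{equation}
Such a function $\psi$ is non-decreasing. For $x>0$ put
$\sigma=\psi'(x+0)+1/x$, so that $\sigma\to0+$ as $x\to\infty$, and
$$c_m(x)=(-1)^ma_me^{-\psi(x)-\sigma(m-x)}.$$

\head{Lemma 4.} {\em There are $b\in(0,1-\Delta)$, $c>0$ and $C\geq1$ such that
for each large $x$ some function $G_x\in B_b$ satisfies}
$$|CG_x(m)-c_m(x)|\leq e^{-cx}\quad\mbox{\em for all integers }m\geq x.$$

{\em Proof.} By concavity, $\psi(m)\leq\psi(x)+\sigma(m-x)+1$ for $m\geq0$. Hence
$|c_m(x)|\leq e$, and the case $m=0$ shows that $e^{\sigma x-\psi(x)}\leq e$.
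Consider the periodic function
$$\Phi(\theta)=\sum_{m=0}^\infty c_m(x)e^{im\theta}
=e^{\sigma x-\psi(x)}f(-e^{-\sigma+i\theta}).$$
Choose $\Delta_1\in(\Delta,1)$ such that $f$ continues through $I_{\Delta_1}$.
Cauchy's inequalities give
$$|\Phi^{(l)}(\theta)|\leq C_1^{l+1}l!,\quad
\pi(1-\Delta_1)\leq|\theta|\leq\pi,\quad l\geq0,$$
with $C_1$ independent of large $x$. Choose $\lambda>0$ so that
$b=1-\Delta_1+8\lambda/\pi<1-\Delta$. Put $\theta_0=\pi b-4\lambda$,
$C_2=C_1+1/\lambda$ and $n=[x/(eC_2)]$.

We use a cut-off function of Ehrenpreis' type, cf.\ \cite{Hor}. Let $\chi$ be the
convolution of the indicator of $[-\theta_0,\theta_0]$ with two uniform
probability densities on $[-\lambda,\lambda]$ and $2n$ uniform probability
densities on $[-\lambda/n,\lambda/n]$. Then $0\leq\chi\leq1$, $\chi=1$ for
$|\theta|\leq\pi(1-\Delta_1)$, $\chi=0$ for $|\theta|\geq\pi b$, and
$|\chi^{(l)}|\leq(n/\lambda)^l$ for $l\leq n$. The function
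$$F(z)=\frac1{2\pi}\int_{-\pi}^\pi\Phi(\theta)\chi(\theta)e^{-iz\theta}d\theta
=\sum_{j=0}^\infty c_j(x)\frac{\sin\theta_0(z-j)}{\pi(z-j)}k_{\lambda,n}(z-j)$$
has type at most $\pi b$. On the real line it is bounded by a constant $C\geq1$
depending only on $\lambda$. So $G_x=F/C\in B_b$.

The number $c_m(x)-F(m)$ is the $m$-th Fourier coefficient of $\Phi(1-\chi)$,
extended periodically from $[-\pi,\pi]$. By Leibniz' rule, the $n$-th derivative
of this function is bounded by $C_1(C_2n)^n$. So for $m\geq x$ the coefficient is
at most $C_1(C_2n/m)^n\leq C_1e^{-n}$ in absolute value.\done

Write $a=\{a_m\}$, and call an index $m$ {\em $R$-large} if
$|a_m|\geq e^{\psi(m)-R}$.

\head{Lemma 5.} {\em There are $\Delta'>\Delta$, $\delta>0$, $K$ and $L_0$ such
that, for $L_0\leq L\leq x$, the inequality
\begin{equation}\label{osc}
N_{\pi/2-e^{-\delta|J|}}(J,a)\geq\Delta'|J|
\end{equation}
holds in the following cases:

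\noindent
(i) for $J=[x,x+L]$, if each point of $J$ is within distance $\delta L$ of a
$\delta L$-large index belonging to $J$;

\noindent
(ii) for at least one of the intervals $J=[x,x+2^{-l}L]$, $0\leq l<K$, if $x$ is
a $\delta L$-large index.

\noindent
In particular, in case (ii) we have $\#P\cap[x,x+L]\geq2^{-K}\Delta'L$.}
\gap

{\em Proof.} Take $b,c$ from Lemma 4, and $\eta\in(0,c/2)$ such that
$\Delta'=1-b-3\eta>\Delta$. Take $\gamma$ from Lemma 3, an integer
$K\geq80/\gamma$, and define $\delta$ by $2\delta=\min\{\gamma/300,2^{-K}\}$.

If $m\in[x,x+L]$ is $\delta L$-large, then $|c_m(x)|\geq e^{-(\delta+\sigma)L}$.
When $L_0$ is large, Lemma 4 gives $|G_x(m)|\geq e^{-2\delta L}$. Apply Lemma 1,
with $R=2\delta L$ in case (i) and $R=2^{-K}L$ in case (ii). We obtain an interval
$J$ of the stated form that is $\gamma$-flat for $G_x$. Its length $\ell$
satisfies $2^{-K}L_0\leq\ell\leq x$.

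Let $Q$ be the polynomial of Lemma 3. If $m\in J$ and $Q(m)\neq0$, then
(\ref{key}) and Lemma 4 give $|c_m(x)/(CG_x(m))-1|\leq e^{-\eta\ell}$. So
$a_m\neq0$, and
$$|\arg((-1)^mQ(m)/a_m)|\leq3e^{-\gamma\ell}<e^{-\delta\ell}.$$
Let $Q_1$ be a polynomial realizing the left side of (\ref{osc}). Then there is
$\alpha<\pi/2$ such that $(-1)^mQ(m)Q_1(m)\in S_\alpha$ for all integers $m\in J$.
The sequence $(-1)^m$ has at least $\ell-2$ sign changes on $J$, so
$\deg Q+\deg Q_1\geq\ell-2$. Thus
$\deg Q_1\geq(1-b-2\eta)\ell-2\geq\Delta'\ell$. The last assertion follows from
$N_\alpha(J,a)\leq\#P\cap J$.\done

Now let $f$ be an $\omega$-regular series that follows $s$ and continues through
$I_\Delta$. We show that b) fails. By (\ref{reg}), for each $\epsilon>0$ there is
$C_\epsilon\geq0$ with $\log|a_m|\leq\epsilon\omega(m)+C_\epsilon$ for all $m$. So
$\psi=\inf_\epsilon(\epsilon\omega+C_\epsilon)$ satisfies (\ref{psi}), and
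$\psi=o(\omega)$. Again by (\ref{reg}), to each $m\in P$ we can assign an
$o(\omega(m))$-large index $j=m+o(\omega(m))$.

Fix any $r>0$ so small that $r\omega(x)\leq x/2$ for large $x$. Apply Lemma 5(ii)
at the point $j$, with $L=r\omega(m)$. The interval $[j,j+L]$ contains at least
$2^{-K}\Delta'L$ points of $P$, and only $o(L)$ of them can be at most $m$. So for
large $m\in P$, the next point of $P$ is at most $m+2r\omega(m)$. As $r$ is
arbitrarily small, the gaps of $P$ are $o(\omega)$. Therefore, as $y\to\infty$,
\begin{equation}\label{dense}
\mbox{$y$ is within distance $o(\omega(y))$ of an $o(\omega(y))$-large index.}
\end{equation}
It follows that Lemma 5(i) applies to $J=[x,x+r\omega(x)]$ for all large $x$. If
$\alpha<\alpha'<\pi/2$ are fixed and $x$ is large, then
$$N_\alpha(J,s)\geq N_{\alpha'}(J,a)\geq\Delta'|J|,$$
because $f$ follows $s$ and $|J|\to\infty$. Thus
$d_\omega(r,s)\geq\Delta'>\Delta$ for all small $r$, and b) fails.
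\gap

a$'$) $\longrightarrow$ b). We will construct the series as a sum of polynomials
that are small on the arc.

\head{Lemma 6.} {\em Let $\Delta>0$ and $c>0$. For $m$ in a set of positive
integers, let $p_m$ be a linear combination of the powers $z^j$,
$m/2\leq j\leq2m$, with coefficients bounded by $e^{o(m)}$. If $|p_m|\leq e^{-cm}$
on $I_\Delta$, then $\sum p_m$ is analytic in the unit disc and continues through
$I_\Delta$.}
\gap

{\em Proof.} The bound on the coefficients gives locally uniform convergence in
the disc. Let $v$ be the Green function of the complement of $I_\Delta$ with pole
at infinity, extended continuously by $0$ to the arc. The Bernstein--Walsh
inequality \cite{R} says that $|p|\leq e^{v\deg p}\max_{I_\Delta}|p|$ for every
polynomial $p$. So $|p_m|\leq e^{-cm/2}$ in the neighborhood $\{v<c/4\}$ of the
arc.\done

To find the polynomials we use the following remark.
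\gap

\noindent
$(*)$ {\em If a compact convex set of polynomials of bounded degree contains no
$p$ with $\max_{I_\Delta}|p|\leq\epsilon$, then there is $g\in B_\Delta$ such that
$\Rea\sum u_jg(j)\geq\epsilon$ for every polynomial $\sum u_jz^j$ of this set.}
\gap

Indeed, the Hahn--Banach theorem separates the set from the ball of radius
$\epsilon$ in $C(I_\Delta)$ by a complex measure $\mu$ of norm $1$, and we take
$g(z)=\int_{-\pi\Delta}^{\pi\Delta}e^{iz\theta}d\mu(\theta)$.

\head{Lemma 7.} {\em For $0<\Delta<\Delta'<1$ there are $c>0$ and $K$, depending
only on $\Delta$ and $\Delta'$, with the following property. Let
$0\leq\beta<\pi/2$ and $\pi/2-\beta<\alpha\leq\pi$, and let
$L_0=L_0(\Delta,\Delta',\alpha,\beta)$ be large enough. Suppose that $s_m\neq0$,
$T\leq m/2$, and that for every $x\in[m/2,3m/2]$ there is $L\in[L_0,T]$ such that
\begin{equation}\label{hyp}
N_\alpha(J,s)\geq\Delta'|J|\quad\mbox{for}\quad J=[x,x+2^{-l}L],\quad0\leq l<K.
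\end{equation}
Then there is a polynomial
\begin{equation}\label{block}
p_m(z)=s_mz^m+\sum_{m/2\leq j\leq2m}w_{j,m}s_jz^j,\quad
w_{j,m}\in S_\beta,\quad|w_{j,m}|\leq\frac{e^{2T}}{1+(j-m)^2},
\end{equation}
such that $|p_m|\leq e^{-cm}$ on $I_\Delta$.}
\gap

{\em Proof.} Choose $\lambda,\eta>0$ so that $b=\Delta+4\lambda/\pi$ satisfies
$b+2\eta<\Delta'$. Take $\gamma$ from Lemma 3, an integer $K\geq80/\gamma$, and
$c=\lambda/(2e)$. Put $\epsilon=(\alpha+\beta-\pi/2)/2$.

Suppose that the conclusion is false. Apply $(*)$ to the set of all polynomials
(\ref{block}), and let $g$ be the resulting function. Taking all $w_{j,m}=0$ we
see that $|g(m)|\geq e^{-cm}$. Call an integer $j\in[m/2,2m]$ {\em bad} if
$s_jg(j)\notin S_{\alpha-\epsilon}$. For a bad $j$ we can choose
$w_{j,m}\in S_\beta$, of the largest permitted modulus, so that
$|\arg(w_{j,m}s_jg(j))|\geq\pi/2+\epsilon$. Taking the other $w$'s equal to zero,
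we obtain
\begin{equation}\label{bad}
\frac{e^{2T}|g(j)|\sin\epsilon}{1+(j-m)^2}\leq|g(m)|\quad\mbox{for bad }j.
\end{equation}

Let $k=k_{\lambda,n}$ with $n=[cm]$; here $n\geq1$ because $m\geq2L_0$. For
$|t-m|\geq m/2$ we have $|g(t)k(t-m)|\leq e^{-2n}<e^{-cm}$. So $|g(t)k(t-m)|$
attains its maximum $M\geq|g(m)|$ over the real line at some $x\in[m/2,3m/2]$. Put
$G(z)=g(z)k(z-m)/M$. Then $G\in B_b$ and $|G(x)|=1$. By (\ref{bad}), for large
$L_0$,
$$|G(j)|\leq\frac{2e^{-2T}}{\lambda^2\sin\epsilon}<e^{-T}\quad\mbox{for bad }j.$$
By Lemma 1(ii), one of the intervals $J$ in (\ref{hyp}) is $\gamma$-flat for $G$.
It lies in $[m/2,2m]$. Let $Q$ be the polynomial of Lemma 3. If $j\in J$ and
$Q(j)\neq0$, then $|G(j)|\geq e^{-T}$, so $j$ is not bad. As $G(j)$ is a positive
multiple of $g(j)$, the second inequality in (\ref{key}) gives
$s_jQ(j)\in S_\alpha$, if $L_0$ is large. Hence
$N_\alpha(J,s)\leq(b+2\eta)|J|$, contrary to (\ref{hyp}).\done

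Suppose now that b) fails. Increasing $\Delta$ slightly, we may assume that
$$0<\Delta<\Delta'<\liminf_{r\to0+}d_\omega(r,s)\leq1.$$
For a large integer $\nu$ put
$$\beta=1/\nu,\quad\alpha=\pi/2-\beta/2,\quad L=\omega(x)/\nu,\quad
T=2\omega(m)/\nu.$$
The hypotheses of Lemma 7 hold for all $m\geq m_\nu$ with $s_m\neq0$, where we
may take $m_\nu$ strictly increasing. Use these parameters for
$m_\nu\leq m<m_{\nu+1}$. We obtain polynomials (\ref{block}) with $\beta\to0$ and
$T=o(\omega(m))$, while $c$ {\em does not depend on $m$}. By Lemma 6 their sum
continues through $I_\Delta$. After adding the finitely many missing terms
$s_mz^m$, this sum is
\begin{equation}\label{sum}
\sum_jw_js_jz^j,\quad w_j=1+\sum_{j/2\leq m\leq2j}w_{j,m},
\end{equation}
where undefined $w_{j,m}$ are zero. Here $\Rea w_j\geq1$ and $\arg w_j\to0$.
Since $\sum_m(1+(j-m)^2)^{-1}$ is bounded, $\log|w_j|=o(\omega(j))$. So a$'$)
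fails.\done

{\em Proof of Theorem 2.} b) $\longrightarrow$ a). Let $f$ be as in a), with
$|\log|a_m||\leq A\omega(m)$ on $P$, and suppose that it continues through
$I_\Delta$. Take $\psi=A\omega$. Every $m\in P$ is $2A\omega(m)$-large. Lemma 5(ii)
with $L=r_0\omega(m)$, where $r_0$ is a large constant, shows that for large
$m\in P$ the next point of $P$ is at most $m+r_0\omega(m)$. So for each
sufficiently large $r$, Lemma 5(i) gives (\ref{osc}) for $J=[x,x+r\omega(x)]$ and
all large $x$. If $\omega$ is unbounded, this implies $d_\omega(r,s)\geq\Delta'$
as before. If $s$ is real, the same follows from
$N_\alpha(J,s)=N_0(J,s)\geq N_{\pi/2-1}(J,a)$, which holds for $\alpha<\pi/2$ and
large $x$. So b) fails.

a) $\longrightarrow$ b). If b) fails, we may assume that $0<\Delta<\Delta'<1$ and
$d_\omega(r,s)>\Delta'$ for all large $r$. Apply Lemma 7 with $L=r\omega(x)$ and
$T=2r\omega(m)$, where $r$ is large and fixed. For unbounded $\omega$ we let
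$\beta\to0$ as before. For bounded $\omega$ we keep $\beta=\pi/4$,
$\alpha=\pi/3$, take $r\geq L_0$, and at the end replace $w_j$ by $\Rea w_j$,
which is possible because $s$ is real. In both cases (\ref{sum}) follows $s$,
continues through $I_\Delta$, and has $\Rea w_j\geq1$ and
$\log|w_j|=O(\omega(j))$.\done

{\em Proof of Theorem 3.} b) $\longrightarrow$ a). Suppose that a series from a)
continues through $I_\Delta$. It satisfies (\ref{psi}) with a function
$\psi(x)=\inf_\epsilon(\epsilon x+C_\epsilon)$. As the radius of convergence is
$1$, infinitely many indices $m$ are $\delta m$-large, with $\delta$ from Lemma 5.
Apply part (ii) of that lemma with $x=L=m$. Some $l$ occurs infinitely often, and
b) fails with $r=2^{-l}$ and with $r\delta$ in place of $\delta$.

a) $\longrightarrow$ b). If b) fails, we may assume that $\Delta>0$ and that
\begin{equation}\label{many}
N_{\pi/2-e^{-\delta x}}(J,s)>(\Delta+\eta)|J|,\quad J=[x,(1+r)x],
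\end{equation}
for some $\eta\in(0,1)$ and a sequence $x\to\infty$ for which the intervals $J$
are disjoint. Take $\kappa$ from Lemma 2 and $0<c<\min\{\delta,3\kappa r\}$.
Consider the convex hull of the monomials $s_jz^j$ with $j\in J$ and $s_j\neq0$.
It is not empty, by (\ref{many}).

We claim that for large $x$ it contains a polynomial bounded by $e^{-cx}$ on
$I_\Delta$. Otherwise $(*)$ gives $g\in B_\Delta$ with
$\Rea s_jg(j)\geq e^{-cx}$ for all these $j$. Lemma 2 then gives $h$ and $Q$, with
$\deg Q\leq(\Delta+\eta)|J|$, such that $\Rea s_jh(j)Q(j)\geq e^{-cx}/2$ and
$|h(j)Q(j)|\leq2$. So $\cos\arg(s_jQ(j))\geq e^{-cx}/4\geq e^{-\delta x}$, which
contradicts (\ref{many}).

By Lemma 6, the sum of these polynomials continues through $I_\Delta$. Its
coefficients are $w_js_j$ with $0\leq w_j\leq1$, and on each of the intervals used
one of them has modulus at least $1/(x+1)$. So the radius of convergence is
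$1$.\done

{\em Proof of Corollary 2.} We first show that for each small $\eta>0$ there are
$\epsilon,c>0$ such that, for an interval $J$ containing a large number $n$ of
integers,
\begin{equation}\label{conc}
(1/4-\eta)n\leq N_{\pi/2+\epsilon}(J,s)\leq N_{\pi/2-\epsilon}(J,s)
\leq(1/4+\eta)n
\end{equation}
with probability at least $1-e^{-cn}$.

Let $p(d,\alpha)$ be the probability that some $Q$ of degree at most $d$ has
$Q(m)\neq0$ and $|\arg s_mQ(m)|<\alpha$ at all integers $m\in J$. Then
$$p(d,\alpha)\leq\Prob\{N_\alpha(J,s)\leq d\}\leq p(d,\alpha'),\quad
\alpha<\alpha'.$$
For the second inequality, add to $Q$ a small positive multiple of a polynomial
of degree at most $d$ that equals $\overline{s}_m$ at the integer zeros $m\in J$
of $Q$.

Let $2d+2\leq n$. The forms $Q\mapsto\Rea s_mQ(m)$ act on a real space of
dimension $2d+2$. Any $2d+2$ of them are linearly independent almost surely,
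since their determinant is real analytic in the $\arg s_m$ and is not zero when
half of these $s_m$ equal $1$ and the others equal $i$. Wendel's theorem \cite{W}
says that $n$ independent symmetric random linear forms on a real
$q$-dimensional space, almost surely in general position, are all positive at
some point with probability $2^{1-n}\sum_{l<q}\binom{n-1}{l}$. Thus
$p(d,\pi/2)$ is exponentially small in $n$ for $d=[(1/4-\eta)n]$, and is at least
$1/2$ for $d=[n/4]+1$.

Next, for $0<\alpha<\alpha'\leq\pi$,
\begin{equation}\label{angle}
p(d,\alpha')\leq(\alpha'/\alpha)^np(d,\alpha).
\end{equation}
To see this, increase the angle for one index $m$ at a time. When the other $s_j$
are fixed, the favorable values of $s_m$ form the open $\alpha$-neighborhood of a
subset of the circle. Each component of this neighborhood has length at least
$2\alpha$, and grows by at most $2(\alpha'-\alpha)$.

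For small $\epsilon$, (\ref{angle}) shows that
$p([(1/4-\eta)n],\pi/2+2\epsilon)$ is exponentially small. This gives the lower
bound in (\ref{conc}). It also shows that $X=N_{\pi/2-\epsilon}(J,s)$ is at most
$n/4+1$ with probability at least $\frac12(1-2\epsilon/\pi)^n$. A change of one
$s_m$ changes $X$ by at most $2$, because $Q$ can be multiplied by $(z-m)^2$. By
the bounded differences inequality \cite{McD}, each of the events
$\pm(X-{\bf E}X)\geq\eta n/3$ has probability at most $e^{-\eta^2n/18}$. If
$1-2\epsilon/\pi>e^{-\eta^2/18}$, we conclude first that
${\bf E}X\leq n/4+1+\eta n/3$ for large $n$, and then that the upper bound in
(\ref{conc}) fails with exponentially small probability.

By the Borel--Cantelli lemma, there is $A=A(\eta)$ such that almost surely
(\ref{conc}) holds for all $J=[x,x+L]$ with $x$ large and $L\geq A\log x$. Let
$\eta\to0$ along a sequence. Theorem 3 now gives (i) for the arc $I_{1/4}$. For
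$0<\Delta<\Delta'<1/4-\eta$, apply Lemma 7 with $\beta=0$,
$\alpha=\pi/2+\epsilon$ and $L=T=2^{K+1}A\log m$. The series (\ref{sum}) gives
(ii) for $I_\Delta$.

For (iii), let $\omega(x)=\log(e+x)$. The probability that $|\arg s_m|\leq\pi/4$
throughout $[x,x+\omega(x)/2]$ is at least $x^{-0.7}$ for large $x$. These events
are independent for $x=j^{5/4}$ with $j$ large, so almost surely infinitely many
of them occur. Then $d_\omega(r,s)=0$ for $r\leq1/2$, and $1$ is a singular point
by Theorem 1.

Almost surely all this holds simultaneously for the sequences $s_me^{im\theta}$
with rational $\theta$. A series that continues through a closed arc also
continues through its small rotations, and an arc in (ii) can be slightly
enlarged. So the three statements hold for all arcs.\done

{\em Example.} Let $\omega(x)=1+x$, $s_0=1$, and $s_m=i^l(-1)^m$ for
$2^l\leq m<2^{l+1}$. For $r<1/2$ and large $x$, at least half of the interval
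$[x,x+r\omega(x)]$ lies in one dyadic block. So $d_\omega(r,s)\geq1/2$, and b) of
Theorem 1 fails for $\Delta<1/2$. Nevertheless every $\omega$-regular series with
$a_m=w_ms_m$, $w_m\geq0$, is singular at $z=1$.

Suppose it is not. By (\ref{dense}), for odd $l\to\infty$ there are $o(m)$-large
indices $m<2^l$ with $m\sim2^l$. These $a_m$ are real. The series
$\sum(\Rea a_j)z^j$ also continues through $I_0$, and satisfies (\ref{psi}) with
the same $\psi$. But it has only $o(m)$ non-zero coefficients with $j\in[m,2m]$,
which contradicts Lemma 5(ii). Thus for non-real $s$, the condition $\beta_m\to0$
in Theorem 1 cannot be replaced by $\beta_m=0$.

\end{document}
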